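\documentclass[reqno,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\oO}{\overline\Omega}
\newcommand{\CC}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\E}{\mathcal E}
\newcommand{\uu}{\boldsymbol u}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\ww}{\boldsymbol w}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\bb}{\mathbf b}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\intO}{\int_\Omega}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
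\newcommand{\deln}{\partial_{\mathbf n}}

\begin{document}

\title{\bfseries\Large Regularity, separation properties and convergence to equilibrium\\ for the three-dimensional Cahn--Larch\'e system\\ with phase-dependent elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cahn--Larch\'e system in three dimensions with a singular potential and an elasticity tensor that depends on the phase-field. One phase is assumed to be stiffer than the other, but the contrast is arbitrary. We first prove that the phase-field and the strain are H\"older continuous whenever the chemical potential is square integrable. In particular, all stationary solutions are smooth and strictly separated from the pure phases. We then show that every weak solution is strong on an open set of times of full measure. Global solutions with finite dissipation become uniformly separated and, for analytic data, converge to a single equilibrium. Finally, we apply the same estimate to phase-field fracture in three-dimensional elasticity. We show that critical points of the Ambrosio--Tortorelli functional are smooth and that the alternate minimization scheme has uniformly bounded length.
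\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The subject of this paper is the \textit{Cahn--Larch\'e system}
\begin{subequations}\label{CL}
\begin{align}
&\partial_t\phi=\Delta\mu &&\text{in }Q,\label{CL:1}\\
&\mu=-\Delta\phi+F'(\phi)+\partial_\phi W(\phi,\E(\uu)) &&\text{in }Q,\label{CL:2}\\
&\operatorname{div}\boldsymbol\sigma=0,\qquad \boldsymbol\sigma=\CC(\phi)\big(\E(\uu)-\E_*(\phi)\big) &&\text{in }Q,\label{CL:3}\\
&\deln\phi=\deln\mu=0 &&\text{on }\Sigma,\label{CL:4}\\
&\begin{cases}\uu=0&\text{(clamped case)},\\ \boldsymbol\sigma\mathbf n=0&\text{(traction-free case)}\end{cases} &&\text{on }\Sigma,\label{CL:5}\\
&\phi|_{t=0}=\phi_0 &&\text{in }\Om.
\end{align}
\end{subequations}
It describes phase separation in an elastically stressed binary alloy \cite{LC}. Here $\Om\subset\R^3$ is a bounded domain with outer unit normal $\mathbf n$, $Q=\Om\times(0,T)$ and $\Sigma=\partial\Om\times(0,T)$. The unknowns are the phase-field $\phi$, the chemical potential $\mu$ and the displacement $\uu$, whose strain is $\E(\uu)=\frac12(\nabla\uu+\nabla\uu^\top)$. The elasticity tensor $\CC$ and the stress-free strain $\E_*$ depend on the composition, and the elastic energy density is
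\[
W(s,\E)=\tfrac12\,\CC(s)\big(\E-\E_*(s)\big):\big(\E-\E_*(s)\big).
\]
Our model case for $F$ is the \textit{logarithmic potential}
\begin{equation}\label{LOG}
F_{\log}(s)=\frac\Theta2\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big]-\frac{\Theta_c}2s^2,\qquad 0<\Theta<\Theta_c .
\end{equation}
Smooth solutions conserve the mass $\intO\phi\dx$ and satisfy the \textit{energy identity}
\begin{equation}\label{ENERGY}
\ddt E=-\intO|\nabla\mu|^2\dx,\qquad E=\intO\frac12|\nabla\phi|^2+F(\phi)+W(\phi,\E(\uu))\dx .
\end{equation}

If $\CC$ is not constant, the force $\partial_\phi W$ is quadratic in $\nabla\uu$, and the energy bounds it only in $L^1(\Om)$. To obtain continuity of $\phi$ from \eqref{CL:2} by $L^p$ theory, one needs $\nabla\uu\in L^p(\Om)$ for some $p>3$. To obtain this from \eqref{CL:3}, one needs regularity of the coefficient $\CC(\phi)$. For merely bounded coefficients, Meyers' estimate gives some $p>2$. This is enough in the plane, but not in space. There is also no De Giorgi--Nash theorem for elliptic systems in three dimensions \cite{DG}.

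\paragraph{State of the art and related literature.}
Weak solutions of \eqref{CL} were constructed by Garcke, for smooth potentials in \cite{G03} and for the logarithmic potential in \cite{G05}. The second paper rests on a Meyers type estimate for $\nabla\uu$. Uniqueness is proved in \cite{G03} for constant $\CC$. Short-time strong solutions for a related poroelastic model are obtained in \cite{AH}. For a phase-dependent tensor of large contrast in three dimensions, it was to our knowledge not known whether a weak solution with finite-energy data is continuous at any time, or even whether stationary solutions are continuous. Separation and convergence to equilibrium were therefore out of reach.

Without elasticity, much more is available. Convergence to equilibrium is due to Abels and Wilke \cite{AW}; see \cite{GP} for non-constant mobilities. Separation properties go back to Miranville and Zelik \cite{MZ}. Our starting point is the approach of Knopf and Stange \cite{KS} to a bulk-surface Cahn--Hilliard system. Building on \cite{CG,GGM}, they test the equation for $\mu$ with truncated powers of the singular force. This bounds the force in $L^r$ by the remaining terms of the equation. They combine this bound with elliptic regularity and difference quotients in time, and obtain separation by letting $r\to\infty$.

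The threshold $p>3$ also appears in phase-field fracture \cite{BFM}. Critical points of the Ambrosio--Tortorelli functional are known to be smooth for scalar displacements \cite{BMR}, where De Giorgi's theorem applies. For elasticity, the analysis of alternate minimization in \cite{KN,AN} is two-dimensional. The three-dimensional damage theory in \cite{KRZ} replaces the Laplacian by an operator of higher order.

\paragraph{Goals and novelties of this paper.}
\begin{enumerate}[label=\textbf{(\Roman*)},topsep=0ex]
\item \textit{Regularity for the elliptic subsystem.} We carry the method of \cite{KS} over to \eqref{CL}. Its first step needs an $L^r$ bound on $\partial_\phi W$, and supplying this bound is our main contribution (Theorem~\ref{THM:ELL}). If the phases are ordered by stiffness, then the quadratic part of the elastic force and the singular force both have a favorable sign when tested with $\phi-s_0$, for a suitable constant $s_0$. This yields
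\[
\sup_{y\in\oO}\intO\frac{|\nabla\phi(x)|^2}{|x-y|}\dx\le C\big(1+\norm{\mu}_{L^2(\Om)}\big).
\]
The estimate does not provide a modulus of continuity. It does show that, around each point, $\phi$ is almost constant on all but a bounded number of scales. The elastic energy decays on the good scales, and the bad scales cost only a fixed factor. Testing with a Green function is a device from the theory of diagonal systems \cite{HW}, and the counting of bad scales is in the spirit of \cite{CN}.
\item \textit{Strong solutions.} Every weak solution is strong on an open set of times of full measure (Theorem~\ref{THM:STRONG}). The argument follows Leray's structure theorem for the Navier--Stokes equations, with (I) providing the regular restarting times.
\item \textit{Separation and convergence to equilibrium.} Every weak solution is strictly separated at almost every time. Global solutions with finite dissipation are uniformly separated for large times and converge if the data are analytic (Theorem~\ref{THM:SEP}).
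\item \textit{Phase-field fracture.} We extend the smoothness of critical points from \cite{BMR} and the length estimate underlying \cite{KN} to three-dimensional elasticity on smooth domains (Theorem~\ref{THM:AT}).
\end{enumerate}
We do not prove that the set of singular times is empty. Uniqueness of weak solutions across such times remains open, and so does the case of phases that are not ordered.

\paragraph{Structure of this paper.}
Section~\ref{S:PRE} collects the assumptions and the results we quote, and Section~\ref{S:MAIN} contains the main theorems. The elliptic subsystem is treated in Section~\ref{S:ELL}, strong solutions in Section~\ref{S:STRONG}, separation and convergence in Section~\ref{S:SEP}, and the fracture model in Section~\ref{S:AT}.

\section{Notation, assumptions and preliminaries}\label{S:PRE}

\subsection{Notation}
\begin{enumerate}[label=\textbf{(N\arabic*)}]
\item We write $\norm\cdot_p$ for the norm of $L^p(\Om)$ and $\mean v$ for the mean of $v$ over $\Om$. H\"older norms are taken over $\oO$. For $y\in\oO$, we set $\Om_r=\Om_r(y)=\Om\cap B_r(y)$.
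\item We set $\mathbf V^p=W^{1,p}_0(\Om;\R^3)$ in the clamped case and $\mathbf V^p=W^{1,p}(\Om;\R^3)$ in the traction-free case.
\item For a fixed $c_0\in(0,1)$, $\mathcal T$ is the set of symmetric linear maps $\bA$ on the symmetric $3\times3$ matrices with $c_0|\xi|^2\le\bA\xi:\xi\le c_0^{-1}|\xi|^2$.
\item For $\psi\in H^1(\Om)$, we put
\[
N(\psi)=\sup_{y\in\oO}\intO\frac{|\nabla\psi(x)|^2}{|x-y|}\dx\in[0,\infty].
\]
\end{enumerate}

\subsection{Assumptions}
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item\label{A1} $\Om\subset\R^3$ is a bounded domain of class $C^\infty$.
\item\label{A2} The maps $\CC:[-1,1]\to\mathcal T$ and $\E_*:[-1,1]\to\R^{3\times3}_{\rm sym}$ are smooth.
\item\label{A3} There is $s_0\in[-1,1]$ such that $(s-s_0)\,\CC'(s)$ is positive semidefinite for all $s\in[-1,1]$.
\item\label{A4} $F=F_1+F_2$, where $F_2\in C^\infty([-1,1])$ and $F_1\in C([-1,1])\cap C^\infty(-1,1)$ is convex with $F_1'(0)=0$ and $F_1'(s)\to\pm\infty$ as $s\to\pm1$.
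\end{enumerate}
These four conditions are in force throughout. Convergence to equilibrium requires one more.
\begin{enumerate}[label=\textbf{(A\arabic*)},start=5]
\item\label{A5} $F$, $\CC$ and $\E_*$ are real analytic on $(-1,1)$.
\end{enumerate}

\begin{remark}
Condition \ref{A3} holds with $s_0=\mp1$ if $\CC$ is increasing or decreasing. The usual example is $\CC(s)=\frac{1+s}2\CC_++\frac{1-s}2\CC_-$ with $\CC_+\ge\CC_-$. For isotropic phases, this means that the phase with the larger shear modulus does not have the smaller bulk modulus. Neither $\CC_+-\CC_-$ nor $\E_*$ has to be small. The potential \eqref{LOG} satisfies \ref{A4} and is analytic on $(-1,1)$.
\end{remark}

\subsection{Preliminaries}
\begin{enumerate}[label=\textbf{(P\arabic*)}]
\item\label{P1} There is $r_*\in(0,1]$ such that, for $y\in\oO$, $r\le r_*$ and $v\in H^1(\Om)$, we have $|\Om_r|\ge r^3/C$ and
\[
\norm{v-c}_{L^6(\Om_{r/2})}\le C\norm{\nabla v}_{L^2(\Om_r)},
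\]
where $c$ is the mean of $v$ over $\Om_{r/2}$. If $v\in H^1_0(\Om)$ and $B_{r/2}(y)$ meets $\partial\Om$, this also holds with $c=0$.

\item\label{P2} Let $\bA:\Om\to\mathcal T$ be measurable, and let $\ww\in\mathbf V^2$ solve
\begin{equation}\label{LIN}
\intO\bA\E(\ww):\E(\vv)+\ww\cdot\vv\dx=\intO\mathbf f:\nabla\vv+\boldsymbol f\cdot\vv\dx\quad\text{for all }\vv\in\mathbf V^2 .
\end{equation}
The estimate
\begin{equation}\label{LP}
\norm\ww_{W^{1,p}}\le C\big(\norm{\mathbf f}_p+\norm{\boldsymbol f}_{3p/(p+3)}\big)
\end{equation}
holds for all $p\in[2,\infty)$ if $\bA$ is H\"older continuous. For constant $\bA$, the constant depends only on $\Om$, $c_0$ and $p$. If $\bA,\mathbf f\in C^{1/4}$ and $\boldsymbol f$ is bounded, the Schauder estimate in $C^{1,1/4}$ holds. The same is true for the scalar Neumann problem for $-\Delta+1$; see \cite{ADN,GM}. For measurable $\bA$, \eqref{LP} holds for $p=2$ and for some $p=q\in(2,4]$, with $q$ and $C$ depending only on $\Om$ and $c_0$. This is Meyers' estimate; see \cite{G05,HMW}.

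\item\label{P3} The Green function $\mathcal G$ of $-\Delta+1$ with Neumann conditions satisfies
\[
C^{-1}|x-y|^{-1}\le\mathcal G(x,y)\le C|x-y|^{-1}\quad\text{on }\oO\times\oO .
\]
This follows from the two-sided Gaussian bounds for the Neumann heat kernel \cite{GSC}.

\item\label{P4} Let $\mathcal H$ be the space of mean-free elements of $H^1(\Om)'$, and let $\mathcal N$ be the inverse of the Neumann operator $-\Delta$ on $\mathcal H$. Then $\norm v_*=\norm{\nabla\mathcal Nv}_2$ is a Hilbert norm on $\mathcal H$, and $\norm v_2^2\le\norm v_*\norm{\nabla v}_2$ for mean-free $v\in H^1(\Om)$.

\item\label{P5} Let $m\in(-1,1)$. Then $F_1'(s)(s-m)\ge c|F_1'(s)|-C$ on $(-1,1)$, with $c,C>0$ depending on $m$ \cite{MZ}. Moreover, for $g\in L^2(\Om)$, the minimizer of $\intO\frac12|\nabla\phi|^2+F_1(\phi)-g\phi\dx$ subject to $|\phi|\le1$ and $\mean\phi=m$ belongs to $H^2(\Om)$. It satisfies $|\phi|<1$ a.e., $F_1'(\phi)\in L^2(\Om)$, $\deln\phi=0$ and $-\Delta\phi+F_1'(\phi)=g+\text{const}$ \cite[Section~4]{AW}.

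\item\label{P6} For measurable $\phi:\Om\to[-1,1]$, let $\uu[\phi]\in\mathbf V^2$ be the weak solution of \eqref{CL:3} and \eqref{CL:5}. In the traction-free case, we take it $L^2$-orthogonal to the infinitesimal rigid motions. Korn's inequality gives $\norm{\uu[\phi]}_{H^1}\le C$. With $\mathbf e=\E(\uu[\phi])-\E_*(\phi)$, the elastic force is
\[
j(\phi)=\partial_\phi W\big(\phi,\E(\uu[\phi])\big)=\tfrac12\CC'(\phi)\mathbf e:\mathbf e-\CC(\phi)\mathbf e:\E_*'(\phi).
\]
Hence $\norm{j(\phi)}_1\le C$ and, by \ref{A3},
\begin{equation}\label{SIGN}
|j(\phi)|\le C\big(1+|\nabla\uu[\phi]|^2\big),\qquad(\phi-s_0)\,j(\phi)\ge-C\big(1+|\nabla\uu[\phi]|\big).
\end{equation}
\end{enumerate}

\section{Main results}\label{S:MAIN}

\subsection{The elliptic subsystem}

\begin{definition}\label{DEF:ELL}
A pair $(\phi,\mu)\in H^1(\Om)\times L^2(\Om)$ solves the elliptic subsystem if $|\phi|<1$ a.e., $F_1'(\phi)\in L^1(\Om)$ and
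\begin{equation}\label{WF}
\intO\nabla\phi\cdot\nabla\eta+\big(F'(\phi)+j(\phi)\big)\eta\dx=\intO\mu\eta\dx\quad\text{for all }\eta\in H^1(\Om)\cap L^\infty(\Om).
\end{equation}
If $\mu$ is constant, we call $\phi$ a stationary solution.
\end{definition}

\begin{theorem}[Elliptic regularity]\label{THM:ELL}
There is a non-decreasing function $\Lambda:[0,\infty)\to[0,\infty)$ such that every solution of the elliptic subsystem satisfies
\begin{equation}\label{EST:HOLDER}
\norm\phi_{C^{1/4}}+\norm{\uu[\phi]}_{C^{1,1/4}}\le\Lambda(\norm\mu_2).
\end{equation}
If $\mu\in L^r(\Om)$ for some $r\in[2,\infty]$, then
\begin{equation}\label{EST:FORCE}
\norm{F_1'(\phi)}_r\le\norm\mu_r+\Lambda(\norm\mu_2).
\end{equation}
For $r<\infty$, it follows that $\norm\phi_{W^{2,r}}\le C_r(\norm\mu_r+\Lambda(\norm\mu_2))$, and for $r=\infty$, that $\norm\phi_\infty<1$. If $\phi$ is stationary, then $\phi$ and $\uu[\phi]$ are smooth on $\oO$.
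\end{theorem}

The proof is given in Section~\ref{S:ELL}.

\subsection{Weak and strong solutions}

\begin{definition}\label{DEF:WEAK}
Let $T\in(0,\infty]$. A weak solution of \eqref{CL} is a pair
\[
\phi\in L^\infty_{\rm loc}([0,T);H^1(\Om))\cap H^1_{\rm loc}([0,T);H^1(\Om)'),\qquad\mu\in L^2_{\rm loc}([0,T);H^1(\Om))
\]
with $\phi(0)=\phi_0$ such that, at almost every time, $(\phi,\mu)$ solves the elliptic subsystem and $\langle\partial_t\phi,\eta\rangle=-\intO\nabla\mu\cdot\nabla\eta\dx$ for all $\eta\in H^1(\Om)$. The displacement is $\uu=\uu[\phi]$. The solution is strong on a compact interval $I$ if
\begin{equation}\label{STRONG}
\begin{aligned}
&\phi\in H^1(I;H^1(\Om))\cap L^\infty(I;W^{2,6}(\Om)),&&\mu\in L^\infty(I;H^1(\Om))\cap L^2(I;H^2(\Om)),\\
&F'(\phi)\in L^\infty(I;L^6(\Om))\cap L^2(I;L^\infty(\Om)),&&\uu\in L^\infty(I;C^{1,1/4}).
\end{aligned}
\end{equation}
It has finite dissipation if $T=\infty$ and $\int_0^\infty\norm{\nabla\mu}_2^2\,\mathrm dt<\infty$.
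\end{definition}

Every weak solution belongs to $C([0,T);L^2(\Om))$ and has a constant mean $m\in(-1,1)$.

\begin{remark}
For the traction-free problem with $F=F_{\log}$, weak solutions on bounded intervals are constructed in \cite{G05} for all $\phi_0\in H^1(\Om)$ with $|\phi_0|\le1$ and $|\mean{\phi_0}|<1$. The dissipation is bounded there by the initial energy, independently of $T$, so a diagonal argument gives solutions with finite dissipation. Our results concern all weak solutions and do not use an energy inequality.
\end{remark}

\begin{theorem}[Regular times]\label{THM:STRONG}
Let $(\phi,\mu)$ be a weak solution.
\begin{enumerate}[label=\textnormal{(\alph*)},topsep=0ex]
\item There is an open set $\mathcal R\subset(0,T)$, whose complement in $(0,T)$ is a null set, such that the solution is strong on every compact interval in $\mathcal R$.
\item If the solution is strong on $[t_0,t_1]$, then every weak solution that agrees with $\phi$ at $t_0$ agrees with it on $[t_0,t_1]$.
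\item If the solution has finite dissipation, then $\mathcal R$ contains a half-line $[T_0,\infty)$, and $\norm{\nabla\mu(t)}_2\to0$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

This theorem is proved in Section~\ref{S:STRONG}.

\subsection{Separation properties and long-time behavior}

\begin{theorem}\label{THM:SEP}
Let $(\phi,\mu)$ be a weak solution.
\begin{enumerate}[label=\textnormal{(\alph*)},topsep=0ex]
\item We have $\norm{\phi(t)}_\infty<1$ for almost all $t\in(0,T)$.
\item If the solution has finite dissipation, there are $\delta,T_1>0$ such that $|\phi|\le1-\delta$ on $\oO\times[T_1,\infty)$.
\item If, in addition, \ref{A5} holds, there is a stationary solution $\phi_\infty$ such that $\phi(t)\to\phi_\infty$ in $H^2(\Om)$ and $\uu(t)\to\uu[\phi_\infty]$ in $C^1(\oO)$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

We prove it in Section~\ref{S:SEP}.

\subsection{Phase-field fracture}

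For constants $\kappa,\ell>0$ and a constant tensor $\bA\in\mathcal T$, the Ambrosio--Tortorelli functional is
\[
\mathcal J(\uu,z)=\frac12\intO(z^2+\kappa)\,\bA\E(\uu):\E(\uu)+\ell|\nabla z|^2+\frac{(1-z)^2}\ell\dx .
\]
Let $\bg:[0,T]\to C^1(\oO;\R^3)$ be Lipschitz continuous, with $T<\infty$, and let $(t_k)_{k\ge1}$ be a non-decreasing sequence in $[0,T]$. Starting from $z_0=1$, the \textit{alternate minimization scheme} is
\begin{equation}\label{AM}
\begin{aligned}
\uu_k&=\operatorname{argmin}\{\mathcal J(\uu,z_{k-1}):\uu\in H^1(\Om;\R^3),\ \uu=\bg(t_k)\text{ on }\partial\Om\},\\
z_k&=\operatorname{argmin}\{\mathcal J(\uu_k,z):z\in H^1(\Om),\ z\le z_{k-1}\}.
\end{aligned}
\end{equation}
Repeated values of $t_k$ correspond to inner iterations within one time step.

\begin{theorem}\label{THM:AT}
\begin{enumerate}[label=\textnormal{(\alph*)},topsep=0ex]
\item Let $(\uu,z)\in H^1(\Om;\R^3)\times(H^1(\Om)\cap L^\infty(\Om))$ be a critical point of $\mathcal J$, with smooth Dirichlet data for $\uu$ and the natural boundary condition for $z$. Then $\uu$ and $z$ are smooth on $\oO$.
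\item There is a constant $C$, independent of the sequence $(t_k)$, such that the iterates \eqref{AM} satisfy
\[
\sum_{k\ge1}\big(\norm{\uu_{k+1}-\uu_k}_{H^1}+\norm{z_{k+1}-z_k}_{H^1}\big)\le C .
\]
\end{enumerate}
\end{theorem}

The proof is the content of Section~\ref{S:AT}. From now on, $C$ denotes constants depending on the data in \ref{A1}--\ref{A4}. They may also depend on $m$ in Sections~\ref{S:STRONG} and~\ref{S:SEP}, and on $\kappa$, $\ell$, $\bg$ and $T$ in Section~\ref{S:AT}.

\section{Regularity for the elliptic subsystem}\label{S:ELL}

\subsection{A Morrey estimate for the strain}

\begin{proposition}\label{PROP:GREEN}
Let $\psi\in H^1(\Om)$ with $|\psi|\le2$, and let $h\in L^2(\Om)$. Suppose that
\begin{equation}\label{SUB}
\intO\nabla\psi\cdot\nabla(\psi\eta)\dx\le\intO h\eta\dx\quad\text{for all non-negative }\eta\in C^1(\oO).
\end{equation}
Then $N(\psi)\le C(1+\norm h_2)$.
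\end{proposition}

\begin{proof}
Fix $y\in\oO$, and let $G_\rho$ be the mean of $\mathcal G(\cdot,y')$ over $y'\in\Om_\rho(y)$. It solves the Neumann problem $-\Delta G_\rho+G_\rho=|\Om_\rho|^{-1}\mathbf 1_{\Om_\rho}$. Hence $0\le G_\rho\in C^1(\oO)$ and $\intO G_\rho\dx=1$, and \ref{P3} gives $\norm{G_\rho}_2\le C$. Choosing $\eta=G_\rho$, we obtain
\begin{align*}
\intO|\nabla\psi|^2G_\rho\dx&\le\intO hG_\rho\dx-\frac12\intO\nabla(\psi^2)\cdot\nabla G_\rho\dx\\
&=\intO hG_\rho\dx+\frac12\intO\psi^2G_\rho\dx-\frac1{2|\Om_\rho|}\int_{\Om_\rho}\psi^2\dx\le C\norm h_2+2 .
\end{align*}
As $\rho\to0$, the claim follows from Fatou's lemma and \ref{P3}.
\end{proof}

The next proposition is the core of the paper. It does not use \ref{A3}.

\begin{proposition}\label{PROP:MORREY}
Let $\CC:[-1,1]\to\mathcal T$ be Lipschitz continuous. Let $\phi\in H^1(\Om)$ with $|\phi|\le1$ and $N(\phi)<\infty$, and let $\bb\in L^\infty(\Om;\R^{3\times3}_{\rm sym})$. If $\uu\in\mathbf V^2$ satisfies
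\[
\intO\CC(\phi)\big(\E(\uu)-\bb\big):\E(\vv)\dx=0\quad\text{for all }\vv\in\mathbf V^2,
\]
then, for all $y\in\oO$ and $r>0$,
\begin{equation}\label{MORREY}
\int_{\Om_r(y)}|\nabla\uu|^2\dx\le Ce^{CN(\phi)}\big(\norm{\nabla\uu}_2^2+\norm\bb_\infty^2\big)\,r^{3/2}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $y$, write $\bA=\CC(\phi)$, and define
\[
D(r)=\int_{\Om_r}|\nabla\uu|^2+\norm\bb_\infty^2\dx,\qquad\omega(r)=\frac1r\int_{\Om_r}|\nabla\phi|^2\dx .
\]
With $q$ from \ref{P2}, let $s\ge4$ be given by $\frac1s=\frac12-\frac1q$.

\textbf{Step 1.} We show that, for $r\le r_*$ and $\vartheta\le\frac14$,
\begin{equation}\label{DECAY}
D(\vartheta r)\le C_1\big(\vartheta^2+\omega(r)^{2/s}\big)D(r).
\end{equation}
Take $\zeta\in C_c^\infty(B_{r/2}(y);[0,1])$ with $\zeta=1$ on $B_{r/4}(y)$ and $|\nabla\zeta|\le C/r$. Let $\boldsymbol c$ be the constant from \ref{P1} for $\uu$, with $\boldsymbol c=0$ in the clamped case if $B_{r/2}(y)$ meets $\partial\Om$. Then $\ww=\zeta(\uu-\boldsymbol c)$ lies in $\mathbf V^2$. Testing the equation for $\uu$ with $\zeta\vv$, we see that $\ww$ solves \eqref{LIN} with
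\[
\mathbf f=\bA\big(\operatorname{sym}((\uu-\boldsymbol c)\otimes\nabla\zeta)+\zeta\bb\big),\qquad\boldsymbol f=\ww-\big[\bA(\E(\uu)-\bb)\big]\nabla\zeta .
\]
Both vanish outside $\Om_{r/2}$, and \ref{P1} gives
\[
\norm{\mathbf f}_6+\norm{\boldsymbol f}_2\le Cr^{-1}D(r)^{1/2}.
\]
By \eqref{LP} with $p=q$ and H\"older's inequality on $\Om_{r/2}$,
\begin{equation}\label{WQ}
\norm{\nabla\ww}_q\le Cr^{3/q-3/2}D(r)^{1/2}.
\end{equation}
Let $\bar\phi$ be the mean of $\phi$ over $\Om_{r/2}$, and put $\bar\bA=\CC(\bar\phi)$. We split $\ww=\ww_1+\ww_2$, where $\ww_1$ and $\ww_2$ solve \eqref{LIN} with the constant tensor $\bar\bA$ and the data $(\mathbf f,\boldsymbol f)$ and $((\bar\bA-\bA)\E(\ww),0)$, respectively. From \eqref{LP} with $p=6$, we get $\norm{\nabla\ww_1}_6\le Cr^{-1}D(r)^{1/2}$, and thus
\[
\int_{\Om_{\vartheta r}}|\nabla\ww_1|^2\dx\le C\vartheta^2D(r).
\]
Since $|\phi|\le1$, \ref{P1} yields
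\[
\int_{\Om_{r/2}}|\phi-\bar\phi|^s\dx\le C\int_{\Om_{r/2}}|\phi-\bar\phi|^2\dx\le Cr^3\omega(r).
\]
Hence, by \eqref{LP} with $p=2$ and by \eqref{WQ},
\[
\norm{\nabla\ww_2}_2\le C\norm{\phi-\bar\phi}_{L^s(\Om_{r/2})}\norm{\nabla\ww}_q\le C\omega(r)^{1/s}D(r)^{1/2}.
\]
As $\nabla\uu=\nabla\ww$ on $\Om_{\vartheta r}$ and $|\Om_{\vartheta r}|\le C\vartheta^3|\Om_r|$, this proves \eqref{DECAY}.

\textbf{Step 2.} We count the scales on which \eqref{DECAY} gives no decay. Fix $\vartheta\le\frac14$ with $2C_1\vartheta^2\le\vartheta^{3/2}$, and set $\varepsilon=\vartheta^s$ and $r_k=\vartheta^kr_*$ for $k\ge0$. We call $k$ good if $\omega(r_k)\le\varepsilon$, and bad otherwise. Summing a geometric series, we find
\[
\sum_{k\ge0}\omega(r_k)=\intO|\nabla\phi(x)|^2\sum_{k:\,r_k>|x-y|}\frac1{r_k}\dx\le2N(\phi).
\]
So at most $2N(\phi)/\varepsilon$ indices are bad. For good $k$, \eqref{DECAY} gives $D(r_{k+1})\le\vartheta^{3/2}D(r_k)$. For bad $k$, we simply use $D(r_{k+1})\le D(r_k)$. Therefore,
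\[
D(r_k)\le\vartheta^{-3N(\phi)/\varepsilon}\,(r_k/r_*)^{3/2}D(r_*)\quad\text{for all }k\ge0 .
\]
Since $D$ is non-decreasing, \eqref{MORREY} follows for $r\le r_*$. For $r>r_*$, it is trivial.
\end{proof}

\begin{proposition}\label{PROP:HOLDER}
Let $\phi\in H^1(\Om)$ with $|\phi|\le1$, and let $K\ge0$. Suppose that
\begin{equation}\label{QM}
\intO\nabla\phi\cdot\nabla(\phi-P)\dx\le Kr^{3/2}
\end{equation}
whenever $y\in\oO$, $r\le r_*$, and $P\in H^1(\Om)$ satisfies $|P|\le1$ and $P=\phi$ outside $B_r(y)$. Then $\norm\phi_{C^{1/4}}^2\le C(1+K+\norm{\nabla\phi}_2^2)$.
\end{proposition}

\begin{proof}
Let $P$ minimize the Dirichlet integral among all functions that equal $\phi$ outside $B_r(y)$. By truncation, we may assume $|P|\le1$. Then $\norm{\nabla(\phi-P)}_2^2\le Kr^{3/2}$ by \eqref{QM}. The function $P$ is harmonic in $\Om_r$ with a Neumann condition on $\partial\Om\cap B_r(y)$. The argument for \eqref{DECAY}, applied to the Laplacian, shows that $\int_{\Om_\rho}|\nabla P|^2\dx\le C(\rho/r)^2\int_{\Om_r}|\nabla P|^2\dx$ for $\rho\le r$. Consequently,
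\[
\int_{\Om_\rho}|\nabla\phi|^2\dx\le C\Big(\frac\rho r\Big)^2\int_{\Om_r}|\nabla\phi|^2\dx+CKr^{3/2}.
\]
The standard iteration lemma gives $\int_{\Om_\rho}|\nabla\phi|^2\dx\le C(K+\norm{\nabla\phi}_2^2)\rho^{3/2}$, and Morrey's Dirichlet growth theorem concludes the proof. For both tools, see \cite[Chapter~5]{GM}.
\end{proof}

\subsection{Estimates for the singular force}

\begin{proof}[Proof of Theorem~\ref{THM:ELL}]
We write $\uu=\uu[\phi]$ and let $\Lambda$ denote constants that depend on $\norm\mu_2$ in a non-decreasing way. By convexity and boundedness of $F_1$,
\begin{equation}\label{CONV}
F_1'(\phi)(a-\phi)\le F_1(a)-F_1(\phi)\le C\quad\text{for all }a\in[-1,1].
\end{equation}

\textbf{Step 1.} We bound the strain. Let $\psi=\phi-s_0$, and test \eqref{WF} with $\psi\eta$, where $0\le\eta\in C^1(\oO)$. By \eqref{SIGN} and \eqref{CONV} with $a=s_0$, inequality \eqref{SUB} holds with $h=C(1+|\mu|+|\nabla\uu|)$. Since $\norm{\nabla\uu}_2\le C$, Proposition~\ref{PROP:GREEN} gives $N(\phi)\le C(1+\norm\mu_2)$. In particular, $\norm{\nabla\phi}_2\le\Lambda$. Proposition~\ref{PROP:MORREY} with $\bb=\E_*(\phi)$ now yields
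\[
\int_{\Om_r(y)}|\nabla\uu|^2\dx\le\Lambda r^{3/2}\quad\text{for all }y\in\oO,\ r>0 .
\]

\textbf{Step 2.} We prove \eqref{EST:HOLDER}. Let $P$ be as in Proposition~\ref{PROP:HOLDER}. Testing \eqref{WF} with $\phi-P$ and using \eqref{CONV} with $a=P$, we obtain
\[
\intO\nabla\phi\cdot\nabla(\phi-P)\dx\le C\int_{\Om_r}1+|\mu|+|\nabla\uu|^2\dx\le\Lambda r^{3/2}.
\]
Hence $\norm\phi_{C^{1/4}}\le\Lambda$. Now $\CC(\phi)$ and $\E_*(\phi)$ are H\"older continuous, and the Schauder estimate gives $\norm\uu_{C^{1,1/4}}\le\Lambda$. In particular, $\norm{j(\phi)}_{C^{1/4}}\le\Lambda$.

\textbf{Step 3.} We bound the singular force as in \cite[Section~6]{KS}. Put $g=\mu-F_2'(\phi)-j(\phi)$. For $k\ge2$, let $\phi_k$ be the truncation of $\phi$ at $\pm(1-\frac1k)$, and let $\xi_k=F_1'(\phi_k)$. For $r\in[2,\infty)$, the function $\eta=|\xi_k|^{r-2}\xi_k$ is a bounded, non-decreasing Lipschitz function of $\phi$. It is therefore admissible in \eqref{WF}, and $\nabla\phi\cdot\nabla\eta\ge0$. Moreover, $F_1'(\phi)\eta\ge|\xi_k|^r$. Thus $\norm{\xi_k}_r^r\le\norm g_r\norm{\xi_k}_r^{r-1}$, and letting $k\to\infty$ gives
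\begin{equation}\label{POWERS}
\norm{F_1'(\phi)}_r\le\norm g_r .
\end{equation}
Letting $r\to\infty$, we see that this also holds for $r=\infty$. Together with Step~2, this is \eqref{EST:FORCE}. The $W^{2,r}$ bound follows from the regularity theory for the Neumann problem.

If $\mu$ is bounded, then so is $F_1'(\phi)$, and \ref{A4} forces $\norm\phi_\infty<1$. If $\mu$ is constant, $F$ is thus smooth on the range of $\phi$. Applying Schauder estimates to \eqref{CL:2} and \eqref{CL:3} in turn, we conclude that $\phi$ and $\uu$ are smooth.
\end{proof}

\section{Existence of strong solutions and regular times}\label{S:STRONG}

\subsection{Weak-strong uniqueness}

Let $\phi_1,\phi_2:\Om\to[-1,1]$ be measurable, and suppose that $A=1+\norm{\nabla\uu[\phi_2]}_\infty$ is finite. Put $v=\phi_1-\phi_2$ and $\mathbf d=\E(\uu[\phi_1]-\uu[\phi_2])$. Subtracting the two elasticity equations and testing with $\uu[\phi_1]-\uu[\phi_2]$, we get $\norm{\mathbf d}_2\le CA\norm v_2$. Moreover,
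\[
|j(\phi_1)-j(\phi_2)|\le C\big(|\mathbf d|^2+A|\mathbf d|+A^2|v|\big).
\]
Since $|v|\le2$, it follows that
\begin{equation}\label{J1}
\intO|j(\phi_1)-j(\phi_2)|\,|v|\dx\le CA^2\norm v_2^2 .
\end{equation}
If also $\norm{\nabla\uu[\phi_1]}_\infty\le A$, we further have
\begin{equation}\label{J2}
\norm{j(\phi_1)-j(\phi_2)}_2\le CA^2\norm v_2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{THM:STRONG}(b)]
Let $\phi_2$ be the strong solution and $\phi_1$ the weak one. Then $v$ is mean-free, and $A$ is essentially bounded on $[t_0,t_1]$. We use $v(t)$ in \eqref{WF}. The monotonicity of $F_1'$, \eqref{J1} and \ref{P4} give
\[
\frac12\ddt\norm v_*^2=-\intO(\mu_1-\mu_2)v\dx\le-\norm{\nabla v}_2^2+CA^2\norm v_2^2\le CA^4\norm v_*^2 .
\]
By Gronwall's lemma, $v=0$.
\end{proof}

\subsection{Local strong solutions}

Suppose that $\mean\phi=m$ and that $\mu=-\Delta\phi+F_1'(\phi)+b$ holds in the sense of \eqref{WF}, with $\mu\in H^1(\Om)$ and $b\in L^1(\Om)$. Testing with $\phi-m$ and using \ref{P5}, we find $\norm{F_1'(\phi)}_1\le C(1+\norm{\nabla\mu}_2+\norm b_1)$. Testing with $1$ then yields
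\begin{equation}\label{MEAN}
\norm\mu_{H^1}\le C\big(1+\norm{\nabla\mu}_2+\norm b_1\big).
\end{equation}

\begin{proposition}\label{PROP:LOCAL}
For $m\in(-1,1)$ and $M>0$, there is $\tau=\tau(m,M)>0$ with the following property. Let $(\phi_0,\mu_0)$ solve the elliptic subsystem with $\mean{\phi_0}=m$ and $\norm{\nabla\mu_0}_2\le M$. Then \eqref{CL} has a strong solution on $[0,\tau]$ with initial datum $\phi_0$. For every $t\in[0,\tau]$, the pair $(\phi(t),\mu(t))$ solves the elliptic subsystem, and $\norm{\nabla\mu(t)}_2\le2\norm{\nabla\mu_0}_2$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We modify the elastic force. By \eqref{MEAN} and Theorem~\ref{THM:ELL}, there is $R=R(m,M)$ with $\norm{\phi_0}_{C^{1/4}}\le R-1$. The set
\[
\mathcal K=\{\phi:\ |\phi|\le1,\ \norm\phi_{C^{1/4}}\le R\}
\]
is closed and convex in $L^2(\Om)$. Let $\Pi$ be the $L^2$-projection onto $\mathcal K$, and put $B(\phi)=F_2'(\Pi\phi)+j(\Pi\phi)$. By the Schauder estimate and \eqref{J2}, there is $L=L(R)>0$ with
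\[
\norm{B(\phi)}_\infty\le L,\qquad\norm{B(\phi_1)-B(\phi_2)}_2\le L\norm{\phi_1-\phi_2}_2 .
\]

\textbf{Step 2.} We solve the modified problem. Define $\mathcal A\phi=-\Delta\mu\in\mathcal H$ with $\mu=-\Delta\phi+F_1'(\phi)+B(\phi)$. The domain of $\mathcal A$ consists of all $\phi\in H^2(\Om)$ with $\deln\phi=0$, $\mean\phi=m$, $|\phi|<1$ a.e., $F_1'(\phi)\in L^2(\Om)$ and $\mu\in H^1(\Om)$. We identify $\phi$ with $\phi-m\in\mathcal H$. Then $\norm{\mathcal A\phi}_*=\norm{\nabla\mu}_2$, and $\phi_0$ lies in the domain by Theorem~\ref{THM:ELL}. For $v=\phi_1-\phi_2$, we have
\begin{equation}\label{MONO}
(\mathcal A\phi_1-\mathcal A\phi_2,v)_*\ge\norm{\nabla v}_2^2-L\norm v_2^2\ge\tfrac12\norm{\nabla v}_2^2-\tfrac12L^2\norm v_*^2 .
\end{equation}
Let $\lambda>L^2$ and $g\in\mathcal H$. Given $\tilde\phi\in L^2(\Om)$, let $\phi$ minimize
\[
\frac\lambda2\norm{\phi-m}_*^2+\intO\frac12|\nabla\phi|^2+F_1(\phi)+\big(B(\tilde\phi)-\mathcal Ng\big)\phi\dx
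\]
subject to $|\phi|\le1$ and $\mean\phi=m$. By convexity, $\phi$ remains a minimizer if the first term is linearized at $\phi$, so \ref{P5} provides its Euler--Lagrange equation. Since $\lambda\norm v_*^2+\norm{\nabla v}_2^2\ge2\sqrt\lambda\norm v_2^2$, the map $\tilde\phi\mapsto\phi$ is a contraction on $L^2(\Om)$. Its fixed point satisfies $\lambda(\phi-m)+\mathcal A\phi=g$. Hence $\mathcal A+L^2I$ is maximal monotone.

By the generation theorem \cite[Section~4.1]{Barbu}, the equation $\partial_t\phi+\mathcal A\phi=0$ has a locally Lipschitz continuous solution in $\mathcal H$ with $\phi(0)=\phi_0$. It stays in the domain of $\mathcal A$ and satisfies
\[
\norm{\nabla\mu(t)}_2\le e^{L^2t}\norm{\nabla\mu_0}_2\quad\text{for all }t\ge0 .
\]

\textbf{Step 3.} We remove the modification. For $t\le L^{-2}\ln2$, we have $\norm{\nabla\mu(t)}_2\le2\norm{\nabla\mu_0}_2$, and thus $\norm{\phi(t)-\phi_0}_*\le2Mt$. By \eqref{MEAN} and the argument for \eqref{POWERS} with $r=2$, $\phi(t)$ is bounded in $H^2(\Om)$ in terms of $m$ and $M$. The embedding $H^2(\Om)\subset C^{1/4}$ is compact. So Ehrling's lemma provides $\tau(m,M)\le L^{-2}\ln 2$ such that $\norm{\phi(t)-\phi_0}_{C^{1/4}}\le1$ on $[0,\tau]$. On this interval, $\phi(t)\in\mathcal K$, and therefore $\phi$ solves \eqref{CL}.

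\textbf{Step 4.} We verify \eqref{STRONG}. Applying \eqref{MONO} to $v=\phi(\cdot+h)-\phi$ and integrating in time, we obtain
\[
\int_0^\tau\norm{\nabla v}_2^2\,\mathrm dt\le\norm{v(0)}_*^2+L^2\int_0^\tau\norm v_*^2\,\mathrm dt\le C(M)h^2\quad\text{for }0<h\le1 .
\]
Hence $\partial_t\phi\in L^2(0,\tau;H^1(\Om))$, and \eqref{CL:1} gives $\mu\in L^2(0,\tau;H^2(\Om))$. The remaining bounds follow from Theorem~\ref{THM:ELL} with $r=6$ and $r=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:STRONG}(a) and (c)]
Let $\mathcal R$ be the open set of times that have a neighborhood on which the solution is strong. For almost every $t_0$, the pair $(\phi(t_0),\mu(t_0))$ solves the elliptic subsystem and $\mu(t_0)\in H^1(\Om)$. By Proposition~\ref{PROP:LOCAL} and part~(b), the solution is then strong on an interval $[t_0,t_0+\tau]$. Such a time $t_0$ either belongs to $\mathcal R$ or is the left endpoint of one of its countably many components. This proves (a).

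For (c), let $\tau=\tau(m,1)$. If $t$ is large, we can choose a time $t_0\in(t-\tau,t-\tau/2)$ as above with
\[
\norm{\nabla\mu(t_0)}_2^2\le\frac2\tau\int_{t-\tau}^\infty\norm{\nabla\mu}_2^2\,\mathrm ds\le1 .
\]
Then $t\in\mathcal R$ and $\norm{\nabla\mu(t)}_2\le2\norm{\nabla\mu(t_0)}_2$, which tends to zero as $t\to\infty$.
\end{proof}

\section{Separation properties and convergence to equilibrium}\label{S:SEP}

We use the {\L}ojasiewicz--Simon inequality in the following form, which is a special case of \cite[Theorem~2]{FM}. Let $X\subset Y$ be continuously and densely embedded Hilbert spaces, and let $\Phi$ be a $C^2$ function near $0\in X$ with $\Phi'(v)w=(\mathcal M(v),w)_Y$. Suppose that $\mathcal M$ is analytic from a neighborhood of $0\in X$ into $Y$, that $\mathcal M(0)=0$, and that $\mathcal M'(0)$ is a Fredholm operator of index zero. Then there are $\theta\in[\frac12,1)$ and $C>0$ such that $|\Phi(v)-\Phi(0)|^\theta\le C\norm{\mathcal M(v)}_Y$ for small $\norm v_X$.

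\begin{proof}[Proof of Theorem~\ref{THM:SEP}]
\textbf{Step 1.} By Theorem~\ref{THM:STRONG}(a), $\mu(t)\in H^2(\Om)\subset L^\infty(\Om)$ for almost all $t$. Thus (a) follows from Theorem~\ref{THM:ELL}.

\textbf{Step 2.} We prove (b). For large $t$, Theorem~\ref{THM:STRONG}(c), \eqref{MEAN} and Theorem~\ref{THM:ELL} bound $\mu(t)$ in $H^1(\Om)$, and $\phi(t)$ and $j(\phi(t))$ in $C^{1/4}$. So $b=\mean\mu-F_2'(\phi)-j(\phi)$ satisfies $|b|\le K$ for some constant $K$. Choose $s_1\in(0,1)$ with $|F_1'(s)|>K$ for $|s|\ge s_1$. The function $\chi=\mathcal N(\mu-\mean\mu)$ satisfies $\norm\chi_\infty\le C\norm{\nabla\mu}_2$, and
\[
-\Delta(\phi-\chi)+F_1'(\phi)-b=0 .
\]
We test this with $\eta=(\phi-\chi-s_1-\norm\chi_\infty)^+$. Where $\eta>0$, we have $\phi>s_1$ and hence $F_1'(\phi)-b>0$. It follows that $\eta=0$. Together with the corresponding lower bound, we obtain $\norm{\phi(t)}_\infty\le s_1+C\norm{\nabla\mu(t)}_2$. Since the last term tends to zero, (b) holds.

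\textbf{Step 3.} We establish the gradient inequality. Let $\phi_*\in C^{1/4}$ with $\norm{\phi_*}_\infty<1$. By \ref{P2} and Korn's inequality, the elasticity operator with tensor $\CC(\phi_*)$ is an isomorphism from $\mathbf V^4$ onto $(\mathbf V^{4/3})'$, modulo rigid motions in the traction-free case. By \ref{A5} and the analytic implicit function theorem, $\phi\mapsto\uu[\phi]\in\mathbf V^4$ is analytic on a neighborhood of $\phi_*$ in $C(\oO)$. Hence so are $\phi\mapsto j(\phi)\in L^2(\Om)$ and $J(\phi)=\intO W(\phi,\E(\uu[\phi]))\dx$. As $\uu[\phi]$ minimizes the elastic energy, $J'(\phi)w=\intO j(\phi)w\dx$.

Now let $\phi_*$ be stationary. Let $Y$ be the mean-free subspace of $L^2(\Om)$ and $X=\{v\in H^2(\Om)\cap Y:\deln v=0\}$. We regard $E$ as a function of $\phi$ alone and put $\Phi(v)=E(\phi_*+v)$. Then $\mathcal M(v)$ is the mean-free part of $-\Delta\phi+F'(\phi)+j(\phi)$ at $\phi=\phi_*+v$, and it is analytic near $0$. The embedding $X\subset C(\oO)$ is compact, so $\mathcal M'(0)$ is a compact perturbation of the isomorphism $-\Delta:X\to Y$. Thus the {\L}ojasiewicz--Simon inequality holds at $\phi_*$.

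\textbf{Step 4.} We prove (c). For large $t$, $\Delta\phi=F'(\phi)+j(\phi)-\mu$ is bounded in $C^{1/4}+H^1(\Om)$. Hence the orbit is eventually precompact in $H^2(\Om)$. By Step~3 and \eqref{J2}, $J$ has a Lipschitz continuous $L^2$-gradient on the convex hull of this part of the orbit. As $\phi$ is locally of class $H^1$ in time with values in $H^1(\Om)$, the chain rule applies and gives \eqref{ENERGY}. So $E(\phi(t))$ decreases to a limit $E_\infty$.

Since $\norm{\nabla\mu(t)}_2\to0$, the compact $\omega$-limit set consists of stationary solutions with energy $E_\infty$. We cover it by finitely many of the neighborhoods from Step~3 and obtain $\theta\in[\frac12,1)$ with
\[
\big(E(\phi(t))-E_\infty\big)^\theta\le C\norm{\mu-\mean\mu}_2\le C\norm{\nabla\mu(t)}_2\quad\text{for large }t .
\]
If $E(\phi(t))=E_\infty$ at some large time, the solution is stationary from then on. Otherwise,
\[
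-\ddt\big(E(\phi(t))-E_\infty\big)^{1-\theta}\ge c\norm{\nabla\mu(t)}_2=c\norm{\partial_t\phi(t)}_*
\]
with $c>0$, so $\norm{\partial_t\phi}_*$ is integrable at infinity. In both cases, $\phi(t)-m$ converges in $\mathcal H$, and by precompactness $\phi(t)$ converges in $H^2(\Om)$. Then $\uu(t)$ converges in $\mathbf V^4$ and is bounded in $C^{1,1/4}$, so it converges in $C^1(\oO)$.
\end{proof}

\section{Application to phase-field fracture}\label{S:AT}

\begin{proof}[Proof of Theorem~\ref{THM:AT}]
With $e(\uu)=\bA\E(\uu):\E(\uu)\ge0$, we have, for $w\in H^1(\Om)\cap L^\infty(\Om)$,
\[
\partial_z\mathcal J(\uu,z)[w]=\intO\ell\nabla z\cdot\nabla w+\Big(\frac{z-1}\ell+z\,e(\uu)\Big)w\dx .
\]

\textbf{Step 1.} Suppose that $0\le z\le1$ and that $\partial_z\mathcal J(\tilde\uu,z)[w]\ge0$ for some $\tilde\uu\in H^1(\Om;\R^3)$ and all $w\le0$. The choice $w=-z\eta$ gives \eqref{SUB} with $\psi=z$ and $h=\ell^{-2}$. Hence $N(z)\le C$, independently of $\tilde\uu$. Let $\uu$ minimize $\mathcal J(\cdot,z)$ with boundary values $\bg\in C^1(\oO;\R^3)$. We apply Proposition~\ref{PROP:MORREY} to $\uu-\bg$, with $\CC(s)=(s^2+\kappa)\bA$, $\bb=-\E(\bg)$ and a suitably reduced $c_0$, and obtain
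\begin{equation}\label{AT:MORREY}
\int_{\Om_r(y)}|\nabla\uu|^2\dx\le Cr^{3/2}\quad\text{for all }y\in\oO,\ r>0 .
\end{equation}

\textbf{Step 2.} We prove (a). Testing with $(z-1)^+$ and $\min\{z,0\}$ shows that $0\le z\le1$. Thus \eqref{AT:MORREY} holds, and testing with $z-P$ gives \eqref{QM}. By Proposition~\ref{PROP:HOLDER}, $z$ is H\"older continuous. Smoothness follows by applying Schauder estimates to the two equations in turn.

\textbf{Step 3.} We prove (b). By truncation, $0\le z_k\le1$. For $k\ge1$, minimality gives
\begin{equation}\label{VI}
\partial_z\mathcal J(\uu_k,z_k)[w]\ge0\quad\text{for }w\le0,\qquad\partial_z\mathcal J(\uu_k,z_k)[z_k-z_{k-1}]\le0 .
\end{equation}
By Step~1, and since $N(z_0)=0$, all $\uu_k$ satisfy \eqref{AT:MORREY} with the same constant.

Adams' trace inequality \cite[Section~7.2]{AdH} states that $H^{7/8}(\R^3)$ embeds into $L^{12/5}(\nu)$ if the measure $\nu$ satisfies $\nu(B_r(y))\le Cr^{3/2}$ for all balls, with a norm controlled by $C$. We apply it to $\nu=\mathbf 1_\Om|\nabla\uu_k|^2\dx$. With H\"older's inequality and Ehrling's lemma, we get, for every $\delta>0$,
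\begin{equation}\label{FORM}
\big\||\nabla\uu_k|\,w\big\|_2\le C\norm w_{H^{7/8}}\le\delta\norm w_{H^1}+C_\delta\norm w_1 .
\end{equation}
Put $w_k=z_k-z_{k-1}\le0$. Subtracting the equations for $\uu_{k+1}$ and $\uu_k$ and using Korn's inequality, we find
\begin{equation}\label{DU}
\norm{\uu_{k+1}-\uu_k}_{H^1}\le C\big\||\nabla\uu_k|\,w_k\big\|_2+C(t_{k+1}-t_k).
\end{equation}
By \eqref{VI}, we have $\partial_z\mathcal J(\uu_{k+1},z_{k+1})[w_{k+1}]\le\partial_z\mathcal J(\uu_k,z_k)[w_{k+1}]$. Dropping the non-negative term $e(\uu_{k+1})w_{k+1}^2$ and using \eqref{FORM}, we deduce
\[
\norm{w_{k+1}}_{H^1}^2\le C\intO|e(\uu_{k+1})-e(\uu_k)|\,|w_{k+1}|\dx\le C\norm{\uu_{k+1}-\uu_k}_{H^1}\norm{w_{k+1}}_{H^1}.
\]
Together with \eqref{DU} and \eqref{FORM} for small $\delta$, this yields
\[
\norm{w_{k+1}}_{H^1}\le\tfrac12\norm{w_k}_{H^1}+C\norm{w_k}_1+C(t_{k+1}-t_k).
\]
As $(z_k)$ is decreasing with values in $[0,1]$, we have $\sum_k\norm{w_k}_1\le|\Om|$. Moreover, $\norm{w_1}_{H^1}\le C$ because $\mathcal J(\uu_1,z_1)\le\mathcal J(\uu_1,1)\le C$. Summing over $k$ gives $\sum_k\norm{w_k}_{H^1}\le C$. The bound for the displacements then follows from \eqref{DU} and \eqref{FORM}.
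\end{proof}

\end{document}
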